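\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Direct Proof of the General Cuntz-Krieger Uniqueness Theorem for Ultragraph C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

AMS 2020 MSC: 46L05, 46L55

\begin{abstract}
Gon\c{c}alves, Li and Royer showed that a homomorphism of an ultragraph C*-algebra is injective exactly when it annihilates no vertex projection and keeps the unit circle in the spectrum of every simple cycle without exits. We give a short proof of this theorem, for arbitrary ultragraphs, from the defining relations. The proof uses no earlier uniqueness theorem, no description of ideals, no Morita equivalence and no groupoid model. The Cuntz-Krieger and gauge-invariant uniqueness theorems, and the faithfulness criterion for branching systems, follow as corollaries.
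\end{abstract}

\section{Introduction}

An ultragraph is a directed graph in which an edge may end at any nonempty set of vertices. Tomforde \cite{Tom} introduced ultragraphs and their C*-algebras in order to treat graph algebras and Exel-Laca algebras together. As these algebras are given by generators and relations, it is easy to construct homomorphisms on them and harder to decide which ones are injective. The general Cuntz-Krieger uniqueness theorem answers this question in terms of the vertex projections and the cycles without exits. It is due to Szyma\'nski \cite{Sz} for graphs and to Gon\c{c}alves, Li and Royer \cite[Theorem~7.4]{GLR} for ultragraphs.

The proof in \cite{GLR} builds an essential ideal from two hereditary and saturated families, and treats each of its two summands with an imprimitivity bimodule. It invokes Tomforde's gauge-invariant and Cuntz-Krieger uniqueness theorems, which are in turn obtained from the graph case by approximation and desingularization. A second approach began with the abelian core of a graph algebra, introduced by Nagy and Reznikoff \cite{NR}, and led to the uniqueness theorem for \'etale groupoids in \cite{BNRSW}. De Castro, Gon\c{c}alves and van Wyk \cite{CGW} carried it to ultragraphs by realizing the algebra as a groupoid algebra, computing the interior of the isotropy and applying \cite{BNRSW}. Groupoid methods give related theorems for other classes of algebras, see \cite{Kang,Sta}. One could also pass to a Morita equivalent graph algebra \cite{KMST}, but this requires that construction as well as Szyma\'nski's theorem.

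Our aim is a proof that needs none of these results. Let $E$ be the average over the gauge action. We first show that every nonzero ideal has an element $a$ with $E(a)$ close to a vertex projection $p_v$. Then $a$ is close to $p_v+b$, where $b$ is a linear combination of monomials of nonzero degree. Each of these monomials survives compression by a path only if the path follows one particular eventually periodic word. It follows that either some compression removes $b$, or $v$ leads to a cycle without exits, where $p_v+b$ becomes a Laurent polynomial with constant term $1$. In both cases the hypotheses force the image of $p_v+b$ to have norm at least $1$, so $a$ is not in the kernel.

The tools are familiar. Averaging and then compressing by a path goes back to Cuntz and Krieger \cite{Cun,CK}; see \cite{BPRS} for graphs. The alternative between aperiodic paths and cycles without exits also underlies \cite{NR}. The reduction of length in Lemma~\ref{vertex} is modelled on Katsura's analysis of the core \cite{Kat} and on the reduction theorems for Leavitt path algebras of ultragraphs and labelled spaces \cite{GR,GNN}. Lemma~\ref{compress} is a variant of those algebraic theorems that keeps track of the norm and of the constant term. The saving comes from the order of the steps. Once the part of degree zero is $p_v$, every path from $v$ preserves its norm, so we need no matrix decomposition of the core, and Lemma~\ref{word} is all the combinatorics of words that is required.

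The paper has three further sections. Section~2 fixes notation and proves the standard facts that we use. Section~3 contains the proof of the theorem. In Section~4 we deduce the two classical uniqueness theorems and the criterion of \cite{GLR} for a branching system to induce a faithful representation.

\section{Preliminaries}

Homomorphisms preserve adjoints, ideals are closed and two-sided, and $\T$ is the unit circle. The symbol $1$ denotes the unit of the unitization when necessary.

\begin{definition}[{\cite[Section~2]{Tom}}]\label{algebra}
An \emph{ultragraph} $\G=(G^0,\G^1,r,s)$ has countable sets $G^0$ of vertices and $\G^1$ of edges, and each edge $e$ has a source $s(e)\in G^0$ and a nonempty range $r(e)\subset G^0$. A \emph{sink} is a vertex that emits no edge. Let $\G^0$ be the lattice of sets generated by $\emptyset$, the singletons and the sets $r(e)$. The algebra $C^*(\G)$ is universal for projections $p_A$ ($A\in\G^0$) and partial isometries $s_e$ ($e\in\G^1$) with orthogonal ranges such that, with $p_v:=p_{\{v\}}$,
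\begin{enumerate}
\item[(i)] $p_\emptyset=0$, $p_Ap_B=p_{A\cap B}$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item[(ii)] $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\leq p_{s(e)}$;
\item[(iii)] $p_v=\sum_{s(e)=v}s_es_e^*$ if $0<|s^{-1}(v)|<\infty$.
\end{enumerate}
\end{definition}

Every $p_v$ is nonzero. To see this, let $X$ be the set of sequences $x=v_0e_1v_1e_2\cdots$, with $s(e_i)=v_{i-1}$ and $v_i\in r(e_i)$, that are infinite or end at a sink. Each vertex begins such a sequence. The relations hold on $\ell^2(X)$ if $p_A$ projects onto the sequences with $v_0\in A$, and $s_e$ sends $\delta_x$ to $\delta_{s(e)ex}$ when $v_0\in r(e)$ and to $0$ otherwise.

A \emph{word} is a sequence of edges, finite unless stated otherwise. For $\mu=\mu_1\cdots\mu_n$ put $|\mu|=n$, $s(\mu)=s(\mu_1)$, $r(\mu)=r(\mu_n)$ and $s_\mu=s_{\mu_1}\cdots s_{\mu_n}$. For the empty word put $s_\mu=1$ and $r(\mu)=G^0$. A word is a \emph{path} if $s(\mu_{i+1})\in r(\mu_i)$ for all $i$. The relations give
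\begin{equation}\label{rules}
s_e^*s_f=\delta_{e,f}\,p_{r(e)},\qquad p_As_e=\chi_A(s(e))\,s_e.
\end{equation}
So $s_\mu=0$ unless $\mu$ is a path, and $s_\mu^*s_\mu=p_{r(\mu)}$ for a nonempty path. Also $s_\mu^*s_\nu=0$ unless one of $\mu,\nu$ is a prefix of the other.

We call $s_\mu p_As_\nu^*$ a \emph{monomial} of \emph{degree} $|\mu|-|\nu|$. By \eqref{rules}, if $|\nu|\leq|\kappa|$ and the product below is nonzero, then $\kappa=\nu\kappa'$ and
\begin{equation}\label{product}
(s_\mu p_As_\nu^*)(s_\kappa p_Bs_\lambda^*)=
\begin{cases}
s_{\mu\kappa'}\,p_B\,s_\lambda^*&\text{if }|\kappa'|>0,\\
s_\mu\,p_{A\cap r(\nu)\cap B}\,s_\lambda^*&\text{if }|\kappa'|=0.
\end{cases}
\end{equation}
The case $|\nu|>|\kappa|$ follows by taking adjoints. Thus the monomials span a dense $*$-subalgebra, and degrees add under multiplication. Put
\[
F_n=\operatorname{span}\{s_\mu p_As_\nu^*:|\mu|=|\nu|\leq n,\ A\in\G^0\},\qquad F=\overline{\textstyle\bigcup_nF_n}.
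\]

The universal property gives the \emph{gauge action} $\gamma$ of $\T$, with $\gamma_z(p_A)=p_A$ and $\gamma_z(s_e)=zs_e$. The contraction $E(a)=\int_\T\gamma_z(a)\,dz$, where $dz$ is normalized Haar measure, fixes the monomials of degree zero and annihilates the others. Its range is $F$. If $a\neq0$ then $E(a^*a)\neq0$, as the integrand is continuous, positive and nonzero.

For $d=\sum_ic_ip_{A_i}\in F_0$ and $v\in G^0$ we have $dp_v=d(v)p_v$, where $d(v):=\sum_ic_i\chi_{A_i}(v)$. The next two lemmas are standard. The argument for part (2) of the first one can be found in \cite[Section~2.2]{CGW}.

\begin{lemma}\label{core}
Let $\G$ be an ultragraph.
\begin{enumerate}
\item Each $x\in F_n$ lies in a finite-dimensional $*$-subalgebra of $F_n$.
\item An element $d\in F_0$ is determined by the function $v\mapsto d(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $x$ in terms of the monomials that define $F_n$, and let $S$ be the finite set of edges that occur. Let $\mathcal L\subset\G^0$ be a finite family, closed under intersections, containing the sets that occur and each $r(e)$ with $e\in S$. By \eqref{product}, the monomials $s_\mu p_As_\nu^*$ with $A\in\mathcal L$ and $\mu,\nu\in S^k$, $0\leq k\leq n$, span a $*$-algebra.

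2. Suppose that $d=\sum_{i=1}^kc_ip_{A_i}$ and $d(v)=0$ for all $v$. For nonempty $I\subset\{1,\dots,k\}$ put $B_I=\bigcap_{i\in I}A_i$ and $C_I=\bigcup_{i\notin I}A_i$. Multiplying $d$ by $\prod_i(p_{A_i}+(1-p_{A_i}))=1$ gives
\[
d=\sum_I\Big(\sum_{i\in I}c_i\Big)p_{B_I}(1-p_{C_I}).
\]
If $B_I\subset C_I$ then $p_{B_I}(1-p_{C_I})=0$. Otherwise take $v\in B_I\setminus C_I$; then $\sum_{i\in I}c_i=d(v)=0$. So $d=0$.
\end{proof}

\begin{definition}[{see \cite[Section~2]{GLR}}]
A \emph{cycle} is a nonempty path $\alpha=\alpha_1\cdots\alpha_n$ with $s(\alpha)\in r(\alpha)$. It is \emph{simple} if its edges are distinct. Put $\alpha_{n+1}=\alpha_1$. The cycle is \emph{without exits} if, for $1\leq i\leq n$, the set $r(\alpha_i)$ contains no sink and $s^{-1}(r(\alpha_i))=\{\alpha_{i+1}\}$. Equivalently, $r(\alpha_i)=\{s(\alpha_{i+1})\}$ and $s^{-1}(s(\alpha_i))=\{\alpha_i\}$ for all $i$.
\end{definition}

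\begin{lemma}\label{cycle}
Let $\alpha$ be a simple cycle without exits and let $w=s(\alpha)$. Then $u=s_\alpha$ is a unitary of $p_wC^*(\G)p_w$. If $m$ is a monomial of nonzero degree, then $p_wmp_w$ is either $0$ or $u^k$ for an integer $k\neq0$.
\end{lemma}

\begin{proof}
Let $n=|\alpha|$ and $t_i=p_ws_{\alpha_1}\cdots s_{\alpha_i}$ for $0\leq i\leq n$. Relations (ii) and (iii) give $t_it_i^*=p_w$ and $t_i^*t_i=p_{s(\alpha_{i+1})}$. In particular $u=t_n$ is unitary in the corner. If $p_ws_\mu\neq0$, then $\mu$ is a prefix of $\alpha\alpha\cdots$, so $p_ws_\mu=u^at_i$ with $|\mu|=an+i$ and $0\leq i<n$. A nonzero $p_wmp_w$ thus has the form $u^at_ip_At_j^*u^{-b}$ with $0\leq i,j<n$. The vertices of $\alpha$ are distinct, so $i=j$ and $t_ip_At_i^*=p_w$. Hence $p_wmp_w=u^{a-b}$, and $(a-b)n$ is the degree of $m$.
\end{proof}

\section{General Cuntz-Krieger Theorem for Ultragraph C*-algebras}

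In this section $\G$ is an arbitrary ultragraph. We begin by extracting a vertex projection from the average of an ideal.

\begin{lemma}\label{vertex}
Let $J$ be a nonzero ideal of $C^*(\G)$. Then $K=\overline{E(J)}$ contains $p_v$ for some $v\in G^0$.
\end{lemma}

\begin{proof}
The space $K$ is an ideal of $F$, and it is nonzero because $E(a^*a)\neq0$ for $0\neq a\in J$. Since $s_e^*E(a)s_f=E(s_e^*as_f)$, we have $s_e^*Ks_f\subset K$ for all edges $e,f$. If $K\cap F_n=0$ for all $n$, then the quotient map $F\to F/K$ is injective, hence isometric, on the subalgebras in Lemma~\ref{core}(1). It is then isometric on $F$, which is impossible. So we may take the least $n$ with $K\cap F_n\neq0$, and a nonzero $x\in K\cap F_n$.

Write $x=d+y$, where $d\in F_0$ and $y$ is a linear combination of monomials $s_\mu p_As_\nu^*$ with $1\leq|\mu|=|\nu|\leq n$. Let $S$ be the finite set of first edges of these words $\mu$ and $\nu$ (so $S=\emptyset$ if $n=0$), and let $q=\sum_{e\in S}s_es_e^*$. By \eqref{rules} we have $qyq=y$ and $qd=dq$, and $s_e^*xs_f\in K\cap F_{n-1}=0$ for $e,f\in S$. Hence $qxq=0$ and
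\[
x=x-qxq=d(1-q).
\]

Let $V=\{v:d(v)\neq0\}$. Suppose that $\emptyset\neq s^{-1}(v)\subset S$ for every $v\in V$. Then $V$ is finite, so $d=\sum_{v\in V}d(v)p_v$ by Lemma~\ref{core}(2). Relation (iii) gives $p_v\leq q$ for $v\in V$, so $x=0$, a contradiction. Therefore some $v\in V$ is a sink or emits an edge $e\notin S$. In the first case $qp_v=0$, and $K$ contains $xp_v=d(v)p_v$. In the second case $qs_e=0$, and $K$ contains $s_e^*xs_ep_w=d(v)p_w$ for any $w\in r(e)$.
\end{proof}

Next we treat the monomials of nonzero degree.

\begin{lemma}\label{word}
Let $m$ be a monomial of nonzero degree. There is an eventually periodic infinite word $\xi$ such that every word $\lambda$ with $s_\lambda^*ms_\lambda\neq0$ is a prefix of $\xi$.
\end{lemma}

\begin{proof}
Passing to $m^*$ if necessary, let $m=s_\mu p_As_\nu^*$ with $k=|\mu|-|\nu|>0$. Define $\xi_i=\mu_i$ for $i\leq|\mu|$ and $\xi_i=\xi_{i-k}$ for $i>|\mu|$. Suppose that $s_\lambda^*ms_\lambda\neq0$. If $|\lambda|\leq|\mu|$, then $\lambda$ is a prefix of $\mu$. Otherwise $\lambda=\mu\lambda'=\nu\lambda''$, and \eqref{rules} gives $s_{\lambda'}^*s_{\lambda''}=s_\lambda^*ms_\lambda\neq0$. So $\lambda'$ is a prefix of $\lambda''$, which says that $\lambda_i=\lambda_{i-k}$ for $|\mu|<i\leq|\lambda|$.
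\end{proof}

\begin{lemma}\label{compress}
Let $v\in G^0$ and let $b$ be a linear combination of monomials of nonzero degree. There is a partial isometry $t\in C^*(\G)$ such that $t^*(p_v+b)t$ is either a vertex projection or $f(s_\alpha)$, where $\alpha$ is a simple cycle without exits and $f$ is a Laurent polynomial with constant term $1$, evaluated in the corner of $p_{s(\alpha)}$.
\end{lemma}

\begin{proof}
Consider the partial isometries $t=s_\lambda p_w$, where either $\lambda$ is a nonempty path from $v$ and $w\in r(\lambda)$, or $\lambda$ is empty and $w=v$. For each of them $t^*p_vt=p_w$, and $t^*bt$ is a linear combination of elements $p_wmp_w$, with $m$ a monomial of nonzero degree. If $t^*bt=0$ for some such $t$, we are done. Assume that this never happens. Then:
\begin{enumerate}
\item[(a)] None of these vertices $w$ is a sink. Indeed, a sink satisfies $p_ws_e=0$ for all $e$, and so $p_wmp_w=0$.
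\item[(b)] Every path from $v$ is a prefix of a member of $\Xi$, the finite set of words that Lemma~\ref{word} assigns to the monomials of $b$.
\end{enumerate}

By (a) there is an infinite path $\xi$ from $v$. Choose $N\geq1$ so that no member of $\Xi\setminus\{\xi\}$ begins with $\xi_1\cdots\xi_N$. By (b), $\xi\in\Xi$, and every path that begins with $\xi_1\cdots\xi_N$ is a prefix of $\xi$. Thus
\[
s^{-1}(r(\xi_i))=\{\xi_{i+1}\}\qquad\text{for all }i\geq N.
\]
As $\xi$ is eventually periodic, there are $j>i>N$ with $\xi_i=\xi_j$. Choose them with $j-i$ minimal. Then $\alpha=\xi_i\cdots\xi_{j-1}$ is a simple cycle, and it has no exits by (a) and the last display. Take $\lambda=\xi_1\cdots\xi_{i-1}$ and $w=s(\alpha)$. By Lemma~\ref{cycle}, $t^*bt$ is a linear combination of powers $s_\alpha^k$ with $k\neq0$, as required.
\end{proof}

We can now prove the theorem of Gon\c{c}alves, Li and Royer.

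\begin{theorem}[{\cite[Theorem~7.4]{GLR}}]\label{main}
Let $\G$ be an ultragraph. A homomorphism $\varphi$ from $C^*(\G)$ into a C*-algebra is injective if and only if
\begin{enumerate}
\item $\varphi(p_A)\neq0$ whenever $\emptyset\neq A\in\G^0$; and
\item $\T$ is contained in the spectrum of $\varphi(s_\alpha)$ whenever $\alpha$ is a simple cycle without exits.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that the nonzero part of a spectrum does not change on passing to a C*-subalgebra.

Suppose that $\varphi$ is injective. Condition (1) holds because $p_A\geq p_v\neq0$ for $v\in A$. For $\alpha$ as in (2), $s_\alpha$ is a unitary in a nonzero corner, so its spectrum meets $\T$. This spectrum is invariant under rotations, since $\gamma_z(s_\alpha)=z^{|\alpha|}s_\alpha$. Hence it contains $\T$, and so does the spectrum of $\varphi(s_\alpha)$.

Conversely, assume (1) and (2), and suppose that $\ker\varphi\neq0$. By Lemma~\ref{vertex} there are $a\in\ker\varphi$ and $v\in G^0$ with $\|E(a)-p_v\|<1/2$. Choose a linear combination $c$ of monomials with $\|a-c\|<1/4$, and put $b=c-E(c)$. Then $b$ is a linear combination of monomials of nonzero degree, and $\|a-E(a)-b\|<1/2$. So, for $t$ as in Lemma~\ref{compress},
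\[
\|\varphi(t^*(p_v+b)t)\|\leq\|\varphi(p_v+b)\|\leq\|p_v+b-a\|<1.
\]
If $t^*(p_v+b)t$ is a vertex projection, this contradicts (1). If it is $f(s_\alpha)$, then (2) and the functional calculus give
\[
\|\varphi(f(s_\alpha))\|=\max_{z\in\T}|f(z)|\geq\Big|\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta\Big|=1,
\]
again a contradiction. Therefore $\varphi$ is injective.
\end{proof}

\begin{remark}
When every $r(e)$ is a singleton, $C^*(\G)$ is the C*-algebra of a directed graph, so the argument also proves Szyma\'nski's theorem \cite[Theorem~1.2]{Sz}. The countability of $G^0$ and $\G^1$ was not used.
\end{remark}

\section{Faithful Representations of Ultragraph C*-algebras}

The two theorems of Tomforde on which the proof in \cite{GLR} depends are now consequences of Theorem~\ref{main}.

\begin{corollary}[{\cite[Theorems~6.7 and~6.8]{Tom}}]
Let $\varphi:C^*(\G)\to\mathcal A$ be a homomorphism with $\varphi(p_v)\neq0$ for all $v\in G^0$. Suppose that $\G$ has no cycle without exits, or that there is an action $\beta$ of $\T$ on $\mathcal A$ with $\beta_z\circ\varphi=\varphi\circ\gamma_z$ for all $z$. Then $\varphi$ is injective.
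\end{corollary}

\begin{proof}
Condition (1) of Theorem~\ref{main} holds, and in the first case (2) is vacuous. In the second case the spectrum of $\varphi(s_\alpha)$ meets $\T$ by Lemma~\ref{cycle}. It is invariant under rotations because $\beta_z(\varphi(s_\alpha))=z^{|\alpha|}\varphi(s_\alpha)$.
\end{proof}

We end with a Hilbert space form of \cite[Theorem~8.3]{GLR}.

\begin{corollary}\label{faithful}
Let $\pi$ be a representation of $C^*(\G)$ on $H$ with $\pi(p_v)\neq0$ for all $v\in G^0$. Suppose that, for each simple cycle $\alpha$ without exits and each $N\geq1$, there is a unit vector $h\in\pi(p_{s(\alpha)})H$ with $\langle\pi(s_\alpha)^nh,h\rangle=0$ for $1\leq n\leq N$. Then $\pi$ is faithful.
\end{corollary}

\begin{proof}
The operator $U=\pi(s_\alpha)$ is unitary on $\pi(p_{s(\alpha)})H$, so the vectors $h,Uh,\dots,U^Nh$ are orthonormal. For $z\in\T$ the vector $g=\sum_{n=0}^{N-1}z^{-n}U^nh$ has norm $\sqrt N$, while $(U-z)g=z^{1-N}U^Nh-zh$ has norm $\sqrt2$. Since $N$ is arbitrary, $z$ is in the spectrum of $U$, and Theorem~\ref{main} applies.
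\end{proof}

\begin{remark}
Let $\pi$ be induced by a branching system $\{R_e,D_A,f_e\}$ on a $\sigma$-finite measure space, as in \cite[Theorem~4.1]{GLR}. Then $\pi(p_A)$ is multiplication by $\chi_{D_A}$, and $\pi(s_\alpha)$ carries functions supported in $Y\subset D_{r(\alpha)}$ to functions supported in $f_\alpha(Y)$, where $f_\alpha=f_{\alpha_1}\circ\dots\circ f_{\alpha_{|\alpha|}}$. The hypotheses of \cite[Theorem~8.3]{GLR} say that each $D_v$ has positive measure and that, for $\alpha$ and $N$ as above, some $Y\subset D_{s(\alpha)}$ of positive measure is almost disjoint from $f_\alpha^n(Y)$ for $1\leq n\leq N$. Any unit vector $h$ supported in $Y$ then satisfies the hypothesis of Corollary~\ref{faithful}, so that theorem follows.
\end{remark}

\end{document}
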